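# Hysteresis limits of fast–slow systems in any dimension: sharp rates and the exact corner condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuehn and Münch proved that a planar fast–slow system whose critical set is an attracting strip converges, without a rate, to a system with a generalized play operator. We extend this to any number of fast and slow variables, to non-gradient fields, and to critical sets with corners. We obtain optimal uniform rates for an arbitrary strength of attraction. At corners we assume a matrix condition, which we show is necessary and sufficient for approximation to order ε by a rate-independent operator. Attraction alone is not enough: with two fast variables, a globally exponentially attracting critical set and a $C^\infty$ input, the singular limit can fail to exist.

## 1. Previous results

Let $z=(x,y)\in\mathbb R^n\times\mathbb R^m$, and consider
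$$\varepsilon\dot x=f(z),\qquad \dot y=g(z,t),\qquad 0\le t\le T. \tag{1}$$

Kuehn and Münch [1] take $n=m=1$ and Lipschitz data. Their $f$ vanishes on a strip $F_-(y)\le x\le F_+(y)$, with $F_\pm$ increasing, and points towards the strip elsewhere. Their Theorem 3.1 states that $x_\varepsilon\to\bar x$ in $L^q$ and $y_\varepsilon\to\bar y$ in $W^{1,q}$ for $q<\infty$, where $\bar x$ is the generalized play of $\bar y$. Their Theorem 4.1 gives uniform convergence after an initial layer if $f,g\in C^2$. That assumption excludes linear attraction, and hence their own piecewise linear example. Neither theorem gives a rate, and higher dimensions are left open. Later work treats planar folds and canards [2], and a scalar play coupled to a reaction–diffusion equation [3].

In higher dimensions the closest results concern penalty methods.

- For the Moreau–Yosida field $f=\operatorname{proj}_{K(y)}x-x$ with $K(y)$ convex, the limit is Moreau's sweeping process [4]. The standard monotonicity argument gives the error $O(\sqrt\varepsilon)$.
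- For fixed polyhedra and constant directions, Harrison and Reiman [5], Dupuis and Ishii [6], and Krejčí and Vladimirov [7] give sufficient conditions for the limiting Skorokhod map to be Lipschitz. A penalized path can be viewed as a reflected path with perturbed input (see Słomiński [8]). This yields first-order bounds in that constant-coefficient setting.
- Hauswirth, Dörfler and Teel [9] prove uniform convergence for penalties defined by a Riemannian metric. Sarantsev [10] proves weak convergence for general oblique penalties of diffusions in smooth domains. These convergence theorems are qualitative.
- For the limit problem in a quadrant with matrix $\left(\begin{smallmatrix}1&-\alpha\\ \alpha&1\end{smallmatrix}\right)$, Mandelbaum proved uniqueness for $\alpha=1$ and non-uniqueness for $\alpha>1$; see [11, 12]. Non-uniqueness does not decide whether (1) selects a limit.

To my knowledge, Theorems A, B and C below are new, apart from the constant-coefficient upper bounds just mentioned. No novelty is claimed for the well-posedness of the limit problems, which is proved along the way.

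## 2. Results

Constants $C,c>0$ are independent of $\varepsilon$. Positive parts of vectors are taken componentwise, and $\operatorname{sgn}0=0$.

**Definition.** Let $R$ be a $k\times k$ matrix. A *step* changes one coordinate $\ell_i$ of a vector $\ell\in\mathbb R^k$ so that afterwards $|(R\ell)_i|\le1$. Let $\mathcal B(R)$ be the set of vectors reachable from $0$ by finitely many steps. We call $R$ *stable* if its diagonal is positive and $\mathcal B(R)$ is bounded.

Thus stability means that Gauss–Seidel relaxation, in any order and with bounded errors, stays bounded. Section 3 gives explicit criteria.

Our hypotheses are as follows.

- **(H1)** $f$ is continuous. The function $g$ is measurable in $t$. On bounded sets it is bounded and Lipschitz in $z$, uniformly in $t$.
- **(H2)** $K=\{z:h_1(z)\le0,\dots,h_N(z)\le0\}$, where each $h_i$ is locally Lipschitz and $\nabla_xh_i$ exists and is continuous.
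- **(H3)** Near $K$ we have $f=\sum_i\lambda_iv_i$. The vector fields $v_i$ are locally Lipschitz. The scalars $\lambda_i$ are continuous, zero where $h_i\le0$, and positive where $h_i>0$.
- **(H4)** For each $p\in K$ with $I(p):=\{i:h_i(p)=0\}\neq\emptyset$, the matrix $R(p)=\big(-\nabla_xh_i(p)\cdot v_j(p)\big)_{i,j\in I(p)}$ is stable.

Where only one constraint is active, (H4) says just that $v_i$ points transversally into $K$. No convexity, monotonicity or gradient structure is assumed.

The limit problem is to find Lipschitz functions $z$ and $L=(L_i)$ such that $z(t)\in K$ and, almost everywhere,
$$\dot x=\sum_i\dot L_i\,v_i(z),\qquad \dot y=g(z,t),\qquad \dot L_i\ge0,\qquad \dot L_i\,h_i(z)=0. \tag{2}$$

Put $d(z)=\max_i h_i(z)^+$. An *attraction modulus* on a set is a continuous, strictly increasing function $\mu$ on $[0,\infty)$ with $\mu(0)=0$ and $|f|\ge\mu(d)$ on that set. We will see that one exists near every compact subset of $K$. Define
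$$\Omega(\varepsilon)=\int_0^1\frac{\varepsilon\,dr}{\varepsilon+\mu(r)}.$$
By dominated convergence, $\Omega(\varepsilon)\to0$ as $\varepsilon\to0$.

**Theorem A.** *Assume (H1)–(H4). For each $p_0\in K$, problem (2) has a unique solution $\bar z$ with $\bar z(0)=p_0$, and it exists as long as it stays bounded. Suppose it exists on $[0,T]$, and let $\mu$ be an attraction modulus near $\bar z([0,T])$. In (a) and (b), the solutions $z_\varepsilon$ of (1) exist on $[0,T]$ and are uniformly bounded for small $\varepsilon$.*

*(a) If $z_\varepsilon(0)=p_0$, then*
$$c\max_{[0,T]}d(z_\varepsilon)\le\max_{[0,T]}|z_\varepsilon-\bar z|\le C\max_{[0,T]}d(z_\varepsilon),\qquad \max_{[0,T]}d(z_\varepsilon)\le C\mu^{-1}(C\varepsilon).$$

*(b) Let $f$ be locally Lipschitz and $z_\varepsilon(0)=(x_0,y_0)\notin K$. Suppose the solution of $\xi'=f(\xi,y_0)$, $\xi(0)=x_0$, satisfies $(\xi(s),y_0)\to p_0$ as $s\to\infty$. Then there are times $t_\varepsilon\le C\Omega(\varepsilon)$ such that*
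$$E_\varepsilon:=\max_{[t_\varepsilon,T]}|x_\varepsilon-\bar x|+\max_{[0,T]}|y_\varepsilon-\bar y|\to0 .$$
*Moreover $E_\varepsilon\le C\Omega(\varepsilon)$ if $I(p_0)$ has one element, or if each $\lambda_i$ is a nondecreasing function of $h_i$.*

*(c) For every locally Lipschitz $\mu$, both rates are attained by planar systems.*

For $\mu(r)=r^\gamma$ with $\gamma>1$, both rates are of order $\varepsilon^{1/\gamma}$. For linear attraction they are $\varepsilon$ and $\varepsilon\log(1/\varepsilon)$. The logarithm persists after the initial layer, in contrast with the classical normally hyperbolic case.

The following special case strengthens both theorems of [1].

**Corollary.** *Let $n=1$ and let $m$ be arbitrary. Let $f$ and $F_-<F_+$ be locally Lipschitz. Suppose $f=0$ on $K=\{F_-(y)\le x\le F_+(y)\}$, $f<0$ above $K$, and $f>0$ below $K$. Let $g$ satisfy (H1), with $|g|\le C(1+|y|)$ on $K$. Fix $z_\varepsilon(0)=(x_0,y_0)$. Let $\bar z$ be the solution in $K$ of*
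$$\dot y=g,\qquad \dot x\,(x-w)\le0\quad\text{for all }w\in[F_-(y),F_+(y)],$$
*where $\bar y(0)=y_0$ and $\bar x(0)$ is the point of $[F_-(y_0),F_+(y_0)]$ nearest to $x_0$.*

*Then $E_\varepsilon\le C\Omega(\varepsilon)$ for some $t_\varepsilon\le C\Omega(\varepsilon)$, and for $1\le q<\infty$,*
$$\|x_\varepsilon-\bar x\|_{L^q}+\|y_\varepsilon-\bar y\|_{W^{1,q}}\le C\Omega(\varepsilon)^{1/q}.$$
*If $(x_0,y_0)\in K$, then $\|x_\varepsilon-\bar x\|_{L^\infty}+\|y_\varepsilon-\bar y\|_{W^{1,\infty}}\le C\mu^{-1}(C\varepsilon)$.*

For the converse we prescribe the slow variable. Fix $p=(x_0,y_0)\in K$. Let $\mathcal Y_T$ be the set of 1-Lipschitz inputs $y$ on $[0,T]$ with $y(0)=y_0$. Let $x_\varepsilon[y]$ solve $\varepsilon\dot x=f(x,y(t))$, $x(0)=x_0$.

Call a map $\mathcal P:\mathcal Y_T\to C([0,T];\mathbb R^n)$ *rate independent* if $\mathcal P[y\circ\phi]=\mathcal P[y]\circ\phi$ for every nondecreasing 1-Lipschitz $\phi$ with $\phi(0)=0$. Such time changes preserve (2) with prescribed $y$. Hence its solution operator is rate independent whenever solutions exist and are unique.

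**Theorem B.** *Let $f$ be continuous, and assume (H2) and (H3) with $h_i\in C^1$ and $\lambda_i=h_i^+$. Suppose $I(p)\ne\emptyset$, and that each of the families $(v_i(p))_{i\in I(p)}$ and $(\nabla_yh_i(p))_{i\in I(p)}$ is linearly independent. The following are equivalent.*

1. *$R(p)$ is stable.*
2. *There are $T>0$ and a rate-independent $\mathcal P$ with $\sup_{y\in\mathcal Y_T}\|x_\varepsilon[y]-\mathcal P[y]\|_\infty=O(\varepsilon)$.*

To see what happens at and beyond the threshold, take $n=m=2$, $p=0$, $T=1$, and
$$\varepsilon\dot x=h^+,\qquad h=y-R_\alpha x,\qquad R_\alpha=\begin{pmatrix}1&-\alpha\\ \alpha&1\end{pmatrix}. \tag{3}$$
The symmetric part of $R_\alpha$ is the identity, so
$$\tfrac12\tfrac{d}{dt}|h^+|^2=h^+\cdot\dot y-|h^+|^2/\varepsilon. \tag{4}$$
For constant $y$, therefore, $|h^+|$ decays exactly like $e^{-t/\varepsilon}$, for every $\alpha$ and every initial state.

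**Theorem C.** *For $0\le\alpha\le1$, the limit problem of (3) has a unique solution $\bar x[y]$, and*
$$\sup_{y\in\mathcal Y_1}\|x_\varepsilon[y]-\bar x[y]\|_\infty\asymp\begin{cases}\varepsilon,&0\le\alpha<1,\\ \sqrt\varepsilon,&\alpha=1.\end{cases}$$
*For every $\alpha>1$ there is $y\in\mathcal Y_1\cap C^\infty$ such that, for each $t\in[\frac12,1]$, $x_\varepsilon[y](t)$ has no limit as $\varepsilon\to0$.*

## 3. Stable matrices

The first lemma uses the invariant convex set argument of Dupuis and Ishii [6].

**Lemma 1.** *Let $R$ be stable. There is $\kappa$ with the following property. If $\eta\ge0$, $\ell$ is absolutely continuous on $[s,t]$, $\ell(s)=0$, and*
$$\operatorname{sgn}(\dot\ell_i)\,(R\ell)_i\le\eta\quad\text{a.e., for all }i, \tag{5}$$
*then $|\ell|\le\kappa\eta$ on $[s,t]$. In particular, $R$ is invertible.*

*Proof.* The steps are the affine maps
$$\Pi_{i,w}\ell=\ell+R_{ii}^{-1}\big(w-(R\ell)_i\big)e_i,\qquad |w|\le1.$$
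The closed convex hull $B$ of $\mathcal B(R)$ is invariant under them. It is compact and symmetric, and it contains $\pm e_i/R_{ii}$. So it is the unit ball of a norm $\|\cdot\|_B$.

Consider a time at which (5) holds, both $\ell$ and $\|\ell\|_B$ are differentiable, and $r=\|\ell\|_B>\eta$. If $w=\operatorname{sgn}\dot\ell_i\ne0$, then $rB$ contains
$$r\,\Pi_{i,w}(\ell/r)=\ell+w\,\frac{r-w(R\ell)_i}{R_{ii}}\,e_i,$$
and the fraction is positive. By convexity, $\ell+\theta\dot\ell\in rB$ for small $\theta>0$. Thus $\frac d{dt}\|\ell\|_B\le0$ almost everywhere on $\{\|\ell\|_B>\eta\}$, which gives $\|\ell\|_B\le\eta$.

Finally, if $R\ell_0=0$, the path $t\ell_0$ satisfies (5) with $\eta=0$. Hence $\ell_0=0$. ∎

The next criteria correspond to known conditions for Skorokhod maps [5–7]. The Lyapunov function in (ii) follows the method used for polyhedral play operators; see [7].

**Proposition.** *Let $R$ have positive diagonal.*

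*(i) If $R_{ii}w_i>\sum_{j\ne i}|R_{ij}|w_j$ for all $i$ and some positive weights $w_i$, then $R$ is stable.*

*(ii) If $R$ is symmetric positive definite, then $R$ is stable.*

*(iii) If $k=2$, then $R$ is stable if and only if $|R_{12}R_{21}|<R_{11}R_{22}$.*

*Proof.* (i) Scale the weights so that each inequality holds with margin at least 1. Then steps preserve the box $\{|\ell_i|\le w_i\text{ for all }i\}$.

(ii) Use the inner product defined by $R$, and let $P_J$ be the orthogonal projection onto $\operatorname{span}\{e_j:j\in J\}$. The vector $P_{J\cup\{i\}}\ell$ is a linear function of $P_J\ell$ and $(R\ell)_i$. So for some $A$,
$$\|P_{J\cup\{i\}}\ell\|^2\le A\big(\|P_J\ell\|^2+(R\ell)_i^2\big).$$
Put $M_0=0$, $M_{j+1}=M_j+A(M_j+1)$, and
$$W(\ell)=\max_J\big(M_{|J|}+\|\ell-P_J\ell\|^2\big).$$
Let $J$ be a maximizer after a step in coordinate $i$. Comparison with the empty set gives $\|P_J\ell\|^2\le M_{|J|}$. If $i\notin J$, it follows that $J\cup\{i\}$ is also a maximizer. Terms with $i\in J$ are unchanged by the step, so $W$ has not increased. Hence $\|\ell\|^2\le M_k$ on $\mathcal B(R)$.

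(iii) Let $q=R_{12}R_{21}/(R_{11}R_{22})$. If $|q|<1$, then (i) applies. The map $\Pi_{1,w}\Pi_{2,0}$ sends $\ell_1$ to $q\ell_1+w/R_{11}$. If $|q|\ge1$, suitable signs $w=\pm1$ give an unbounded sequence. ∎

## 4. Local estimates

Fix $p\in K$ and write $I=I(p)$. If $I$ is empty, then $f=0$ near $p$ and the estimates of this section are immediate. Otherwise assume that $R=R(p)$ is stable.

Let $h=(h_i)_{i\in I}$, and let $V$ be the matrix with columns $v_i$, $i\in I$. Then $R=-D_xh(p)V(p)$, so $V(p)$ is injective.

Choose a closed ball $U$ about $p$ on which (H3) holds, $V$ is injective, $d\le1$, and $h_j<0$ for $j\notin I$. Given $\sigma>0$, we may shrink $U$ so that on $U$
$$|V(z)-V(p)|\le\sigma,\qquad |h(z)-h(z')-D_xh(p)(x-x')|\le\sigma|x-x'|+C|y-y'|, \tag{6}$$
with $C$ independent of $\sigma$. We fix $\sigma$ small enough for the two absorptions below.

Note that $f\ne0$ on $U\setminus K$. Let $Q$ be any finite union of such balls, and put
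$$\mu_0(r)=\min\big(1,\inf\{|f(z)|:z\in Q,\ d(z)\ge r\}\big).$$
This is nondecreasing and positive for $r>0$. Hence $\mu(r)=\int_0^r\mu_0(s)e^{-s}ds$ is an attraction modulus on $Q$. If $\lambda_i=h_i^+$, we may take $\mu(r)=cr$.

Let $G$ bound $|g|$ near $p$. Call an absolutely continuous path $(z,L)$ in $U\times\mathbb R^I$ *admissible* if, almost everywhere,
$$\dot x=V(z)\dot L,\qquad |\dot y|\le G,\qquad \dot L_i\ge0,\qquad \dot L_i>0\Rightarrow h_i(z)\ge0 .$$
Solutions of (2) in $U$ are admissible. So are solutions of (1), with $\dot L_i=\lambda_i/\varepsilon$, and fast orbits with $y$ frozen. We write $d(t)=d(z(t))$.

The next estimate is an oscillation inequality of the kind used in the theory of reflected processes.

**Lemma 2.** *Every admissible path satisfies, for $s\le t$,*
$$\int_s^t|\dot L|+|z(t)-z(s)|+d(t)\le C\big(d(s)+t-s\big).$$
*If $y$ is constant, the term $t-s$ may be omitted.*

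*Proof.* The components of $\ell=L-L(s)$ are nondecreasing, so $\int_s^t|\dot L|\le C|\ell(t)|$. For $\theta\in[s,t]$, (6) gives
$$R\ell(\theta)=h(z(s))-h(z(\theta))+O\big(\sigma|\ell(t)|+t-s\big).$$
Where $\dot\ell_i>0$ we have $h_i(z(\theta))\ge0$. Hence (5) holds on $[s,t]$ with $\eta=d(s)+C(\sigma|\ell(t)|+t-s)$.

Apply Lemma 1 and absorb the $\sigma$ term. This bounds $|\ell(t)|$, and the other bounds follow. The term $t-s$ came only from the motion of $y$. ∎

Since $d(z)\le C|z-p|$, Lemma 2 provides a smaller open ball $U'$ about $p$ and a time $\tau\in(0,1]$ with the following property. *An admissible path that is in $U'$ at time $s$ cannot reach $\partial U$ during $[s,s+\tau]$.* In particular, for every $\varepsilon$, solutions of (1) starting in $U'$ exist and stay in $U$ on that interval. Here and below, intervals are truncated at $T$.

The key estimate is linear in the constraint violation. Write $\|\cdot\|_t$ for the maximum norm on $[s,t]$.

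**Lemma 3.** *Let $(z,L)$ and $(z',L')$ be admissible on $[s,t]$, with $t-s\le1$ and $L(s)=L'(s)$. Put $\ell=L-L'$. Suppose that for some $\delta\ge0$,*
$$\operatorname{sgn}(\dot\ell_i)\,\big(h_i(z')-h_i(z)\big)\le\delta\quad\text{a.e., for all }i. \tag{7}$$
*Then*
$$\|\ell\|_t+\|x-x'\|_t\le C\big(\delta+|x(s)-x'(s)|+\|y-y'\|_t\big). \tag{8}$$
*If both paths also solve $\dot y=g(z,t)$, then*
$$\|\ell\|_t+\|z-z'\|_t\le C\big(\delta+|z(s)-z'(s)|\big). \tag{9}$$
*Condition (7) holds whenever $d\le\delta$ along both paths.*

*Proof.* Put $\rho=x-x'-V(z)\ell$. By (6),
$$R\ell=h(z')-h(z)+O\big(\sigma|\ell|+|\rho|+|y-y'|\big).$$
Lemma 1 and absorption give, for $\theta\in[s,t]$,
$$\|\ell\|_\theta\le C\big(\delta+\|\rho\|_\theta+\|y-y'\|_\theta\big). \tag{10}$$
In the derivative of $\rho$, the terms containing $\dot\ell$ cancel:
$$\dot\rho=\big(V(z)-V(z')\big)\dot L'-\Big(\frac d{dt}V(z)\Big)\ell .$$
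Therefore
$$|\dot\rho|\le C\chi\,\big(|\ell|+|\rho|+|y-y'|\big),\qquad \chi=1+|\dot L|+|\dot L'|.$$
Lemma 2 gives $\int_s^t\chi\le C$. Insert (10) and apply Gronwall's inequality with weight $\chi$. This bounds $\|\rho\|_t$ by the right side of (8), and (8) follows.

If both paths solve the slow equation, then
$$\|y-y'\|_t\le|y(s)-y'(s)|+C\int_s^t\|z-z'\|_\theta\,d\theta.$$
A second application of Gronwall's inequality gives (9).

Finally, suppose $d\le\delta$ along both paths. If $\dot\ell_i>0$, then $\dot L_i>0$, so $h_i(z)\ge0\ge h_i(z')-\delta$. The case $\dot\ell_i<0$ is symmetric. ∎

**Lemma 4.** *Let $\mu$ be an attraction modulus on $U$. Fix a sufficiently large $A\ge1$ and put $\delta_\varepsilon=\mu^{-1}(A\varepsilon)$. For small $\varepsilon$ we have $\varepsilon+\delta_\varepsilon\le C\Omega(\varepsilon)$, and every solution of (1) that stays in $U$ on $[s,t]$ satisfies:*

*(i) $d(t)\le C(d(s)+\delta_\varepsilon)$;*

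*(ii) if $d\ge\delta_\varepsilon$ on $[s,t]$, then $t-s\le C\Omega(\varepsilon)$.*

*Proof.* The definition of $\Omega$ gives $\Omega\ge\varepsilon/(1+\mu(1))$ and $\Omega\ge\delta_\varepsilon/(1+A)$.

For $A$ large, Lemma 2 gives
$$\int_s^t\mu(d)\le\varepsilon\int_s^t|\dot x|\le\tfrac12A\varepsilon\big(d(s)+t-s\big).$$
Consequently,
$$d\ge r\ge\delta_\varepsilon\text{ on }[s,t]\quad\Longrightarrow\quad t-s\le\frac{A\varepsilon\,d(s)}{\mu(r)}. \tag{11}$$

(i) Put $r=\max(d(s),\delta_\varepsilon)$. If $d(t)>r$, let $s_1$ be the last time before $t$ at which $d=r$. Then $t-s_1\le r$ by (11), and Lemma 2 gives $d(t)\le Cr$.

(ii) Put $r_j=2^j\delta_\varepsilon$, and choose $J$ with $r_J\le d(s)<r_{J+1}$. Split $[s,t]$ at the first times, if any, at which $d$ reaches $r_J,\dots,r_1$. Each piece has its own index $j\in\{0,\dots,J\}$ such that $d\ge r_j$ throughout and $d\le2r_j$ initially. By (11), its length is at most
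$$\frac{2A\varepsilon r_j}{\mu(r_j)}\le8A\int_{r_j/2}^{r_j}\frac{\varepsilon\,dr}{\varepsilon+\mu(r)}.$$
Sum over $j$, using $r_J\le1$. ∎

## 5. Proof of Theorem A and the Corollary

**Existence and uniqueness.** Start solutions of (1) at time $s$ from a fixed point of $K\cap U'$, with $L_\varepsilon(s)=0$. By Lemma 4, $d(z_\varepsilon)\le C\delta_\varepsilon\to0$ on $[s,s+\tau]$. By (9), $(z_\varepsilon,L_\varepsilon)$ is uniformly Cauchy as $\varepsilon\to0$.

The limit $(\bar z,\bar L)$ is Lipschitz by Lemma 2, and $\bar z$ lies in $K$. Each $\bar L_i$ is nondecreasing, and it is locally constant where $h_i(\bar z)<0$. The integrals $\int V(z_\varepsilon)\,dL_\varepsilon$ converge to $\int V(\bar z)\,d\bar L$, because the integrands and the monotone integrators converge uniformly. The slow equation also passes to the limit, so (2) holds.

Uniqueness follows from (9) with $\delta=0$. A bounded solution can be continued, because finitely many balls $U'$ cover the closure of its range.

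**Part (a).** Cover $\bar z([0,T])$ by finitely many balls $U'$, including one centred at $p_0$, such that $\mu$ is an attraction modulus on each corresponding $U$. Take the smallest $\tau$ and the largest $A$. There is $c_0>0$ such that, for each $s$, the $c_0$-neighbourhood of $\bar z(s)$ lies in one of the $U'$.

Suppose $e=|z_\varepsilon(s)-\bar z(s)|<c_0$. Then $d(z_\varepsilon(s))\le Ce$. Lemma 4(i) and (9) give $|z_\varepsilon-\bar z|\le C(e+\delta_\varepsilon)$ on $[s,s+\tau]$. If $e$ and $\varepsilon$ are small enough, we can iterate this $\lceil T/\tau\rceil$ times. So $z_\varepsilon$ exists on $[s,T]$, and
$$\max_{[s,T]}|z_\varepsilon-\bar z|\le C\big(|z_\varepsilon(s)-\bar z(s)|+\delta_\varepsilon\big). \tag{12}$$

Take $s=0$. Since $d(\bar z)=0$, we have $d(z_\varepsilon)\le C|z_\varepsilon-\bar z|$. Together with (12), this proves the first and last inequalities in (a). Iterating (9) with $\delta=\max_{[0,T]}d(z_\varepsilon)$ proves the remaining one.

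**Part (b).** Put $\zeta(s)=(\xi(s),y_0)$. Points of $K$ are equilibria of the frozen system and $f$ is locally Lipschitz, so $\zeta(s)\notin K$ for all $s$. For each fixed $S'$, Gronwall's inequality in the fast time gives
$$|z_\varepsilon(\varepsilon s)-\zeta(s)|\le C_{S'}\,\varepsilon\qquad(0\le s\le S'). \tag{13}$$

Use the balls $U'\subset U$ centred at $p_0$. Fix a large $S$ such that $\zeta(s)\in U'$ for all $s\ge S$. For small $\varepsilon$, $z_\varepsilon$ stays in $U$ on $[\varepsilon S,\varepsilon S+\tau]$.

Let $t_\varepsilon$ be the first time after $\varepsilon S$ at which $d(z_\varepsilon)=\delta_\varepsilon$. By Lemma 4, this time exists and $t_\varepsilon\le C\Omega(\varepsilon)$. On $[0,t_\varepsilon]$, the paths $y_\varepsilon$ and $\bar z$ move by at most $Ct_\varepsilon$. By (12), it therefore suffices to estimate $|z_\varepsilon(t_\varepsilon)-p_0|$.

*Convergence.* Fix $S'\ge S$. By (13), $t_\varepsilon>\varepsilon S'$ for small $\varepsilon$. Lemma 2 on $[\varepsilon S',t_\varepsilon]$ gives
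$$\limsup_{\varepsilon\to0}|z_\varepsilon(t_\varepsilon)-p_0|\le C|\zeta(S')-p_0|.$$
The right side tends to zero as $S'\to\infty$.

*The rate for monotone $\lambda_i$.* The paths $z_\varepsilon(t)$ and $\zeta(t/\varepsilon)$ satisfy (7) with $\delta=0$, because a larger $\lambda_i$ forces a larger $h_i$. By (8) and (13),
$$|z_\varepsilon(t_\varepsilon)-\zeta(t_\varepsilon/\varepsilon)|\le C(\varepsilon+t_\varepsilon)\le C\Omega.$$
Hence $d(\zeta(t_\varepsilon/\varepsilon))\le C\Omega$. Lemma 2 with constant $y$, applied to the rest of the orbit $\zeta$, gives $|\zeta(t_\varepsilon/\varepsilon)-p_0|\le C\Omega$.

*The rate for one active constraint.* We drop the index $i$. Let $\Gamma'=v(\Gamma,y_0)$ with $(\Gamma(0),y_0)=p_0$. Since $R(p_0)>0$, there is $\theta_1>0$ such that
$$(\Gamma(\theta),y_0)\in U,\qquad |h(\Gamma(\theta),y_0)|\ge c|\theta|\qquad(|\theta|\le\theta_1).$$
By Lemma 2, $\theta_0:=\int_S^\infty\lambda(\zeta)\le Cd(\zeta(S))$. The orbit $\xi$ is a reparametrization of $\Gamma$, so $\xi(S)=\Gamma(-\theta_0)$. Put
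$$\theta(t)=-\theta_0+\varepsilon^{-1}\int_{\varepsilon S}^t\lambda(z_\varepsilon).$$
If $S$ was chosen large and $\varepsilon$ is small, Lemma 2 gives $|\theta|\le\theta_1$ on $[\varepsilon S,t_\varepsilon]$. On this interval
$$\frac d{dt}\big(x_\varepsilon-\Gamma(\theta)\big)=\dot\theta\,\big(v(z_\varepsilon)-v(\Gamma(\theta),y_0)\big).$$
Gronwall's inequality with weight $\dot\theta\ge0$ gives $|x_\varepsilon-\Gamma(\theta)|\le C(\varepsilon+t_\varepsilon)$. Since $h(z_\varepsilon(t_\varepsilon))=\delta_\varepsilon$, we obtain $|\theta(t_\varepsilon)|\le C\Omega$. Hence $|z_\varepsilon(t_\varepsilon)-p_0|\le C\Omega$.

**Part (c).** Take $T=1$, $K=\{y-2\le x\le y\}$, $p_0=(0,0)$, and
$$f=-\mu\big((x-y)^+\big)+\mu\big((y-2-x)^+\big).$$
Put $r=x_\varepsilon-y_\varepsilon$.

For $g=-1$ and $z_\varepsilon(0)=p_0$ we have $\bar x=-t$, so the error is $r$. It solves $\dot r=1-\mu(r)/\varepsilon$, and so reaches $\mu^{-1}(\varepsilon/2)$ by time $2\mu^{-1}(\varepsilon/2)$.

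For $g=1$ and $z_\varepsilon(0)=(1,0)$ we have $\bar x=0$. While $r>0$, it solves $\dot r=-1-\mu(r)/\varepsilon$, so it reaches zero exactly at time $\Omega(\varepsilon)$. From then on $x_\varepsilon-\bar x=\Omega(\varepsilon)$. ∎

**Proof of the Corollary.** Take
$$h_1=x-F_+(y),\quad h_2=F_-(y)-x,\quad v_1=-1,\quad v_2=1,\quad \lambda_1=(-f)^+,\quad\lambda_2=f^+.$$
At most one constraint is active at each point, and there $R=(1)$.

Problem (2) says that $\dot x<0$ only where $x=F_+(y)$, and $\dot x>0$ only where $x=F_-(y)$. This is the stated variational inequality. The growth bound keeps $\bar z$ bounded. Each frozen orbit converges to the nearest point of $[F_-(y_0),F_+(y_0)]$. So Theorem A applies.

If $(x_0,y_0)\in K$, take $t_\varepsilon=0$ and use $\delta_\varepsilon\le C\Omega$. The norm bounds follow from $t_\varepsilon\le C\Omega$, the boundedness of $z_\varepsilon$, and $|\dot y_\varepsilon-\dot{\bar y}|\le C|z_\varepsilon-\bar z|$. ∎

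## 6. Proof of Theorem B

**(1) implies (2).** Apply Section 4 and the existence proof at $p$, with $g=\dot y(t)$, $G=1$, $\mu(r)=cr$ and $T=\tau$. All constants are uniform over $\mathcal Y_T$. Let $\mathcal P$ be the solution operator of (2). Lemma 4(i) and (9) give the error $O(\varepsilon)$.

**(2) implies (1).** We show that merely pausing the input can simulate any sequence of steps. Write $R=R(p)$, and consider the model
$$\dot L=h^+,\qquad h=u-RL,\qquad L(0)=u(0)=0. \tag{14}$$
Call $\ell$ *realizable* if it is the difference $L-L'$ of the final states of two runs of (14), whose inputs are obtained from one piecewise linear 1-Lipschitz input by inserting finitely many pauses.

**Lemma 5.** *If $R$ has positive diagonal, there is $c_R>0$ such that every vector of $c_R\mathcal B(R)$ is realizable. If some $R_{ii}\le0$, the realizable vectors form an unbounded set.*

*Proof.* Assume the diagonal is positive. Suppose both runs have the same current input and are at rest, meaning $h,h'\le0$. Then $R\ell=h'-h$. Fix $i$, put $a=R_{ii}$, and perform the following *move*.

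1. Lower every $u_j$ with $j\ne i$ by an amount $M$ so large that these constraints stay inactive throughout the move. Only $L_i$ and $L_i'$ will change.
2. Raise $u_i$ at unit speed by $\max(|h_i|,|h_i'|)+1/a$. Since $\dot h_i=1-ah_i^+$, at the end $ah_i,ah_i'\in[1-e^{-1},1]$.
3. Choose $b,b'\in[\frac14,\frac12]$. Pause the first run until $ah_i=b$, and the second until $ah_i'=b'$. During a pause $\dot h_i=-ah_i$, so this takes at most $a^{-1}\log4$.
4. Lower $u_i$ at unit speed by $1/a$. Since $\dot h_i=-1-ah_i^+$, at the end $ah_i=\log(1+b)-1<0$, and likewise $ah_i'=\log(1+b')-1<0$.

Both runs are again at rest, only $\ell_i$ has changed, and
$$(R\ell)_i=\frac1a\log\frac{1+b'}{1+b}.$$
This can be any number in $[-c_R,c_R]$, where $c_R=\log(6/5)/\max_jR_{jj}$. The first claim follows by induction.

If $R_{ii}\le0$, keep the other constraints inactive as above, raise $u_i$ to 1, and pause one run for a time $\theta$. During the pause $\dot L_i\ge1$, so $|\ell_i|\ge\theta$. ∎

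For Section 7 we record the cost of a move. In each run, constraint $i$ is active for a time at most $|(R\ell)_i|+C$, during which $\dot L_i\le1/a$. So we may take $M=C(1+|\ell|)$. With $\ell$ and $h$ evaluated at the start of the move, this gives:

(∗) *The move lasts at most $C(1+|\ell|+|h_i|)$. It ends with $|h_i|\le C$, and it changes each other $h_j$ by at most $C(1+|\ell|)$.*

Now let $H$ be a right inverse of $D_yh(p)$, where $h=(h_i)_{i\in I(p)}$, and put $\beta=1/\|H\|$. Given an input $u$ for (14), extended by a constant, substitute
$$y(t)=y_0+\varepsilon\beta Hu(t/\varepsilon),\qquad x(t)=x_0+\varepsilon\beta X(t/\varepsilon).$$
Then $y\in\mathcal Y_T$, and
$$X'=(\varepsilon\beta)^{-1}f(x_0+\varepsilon\beta X,\ y_0+\varepsilon\beta Hu).$$
As $\varepsilon\to0$, the right side converges locally uniformly to the Lipschitz field $V(p)(D_xh(p)X+u)^+$. Hence $X\to V(p)L$ uniformly on bounded intervals, where $L$ solves (14).

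Apply this to two runs realizing $\ell$. Their final values of $x_\varepsilon$ differ by $\varepsilon\beta V(p)\ell+o(\varepsilon)$. The corresponding values of $\mathcal P$ coincide, by rate independence. So statement (2) gives $|V(p)\ell|\le C$, with $C$ independent of $\ell$.

Since $V(p)$ is injective, the realizable vectors are bounded. By Lemma 5, $R$ is stable. ∎

## 7. Proof of Theorem C

### Upper bounds for $\alpha\le1$

By (4), $|h^+|\le\varepsilon$, so $|\dot x_\varepsilon|\le1$. Let $x'$ be either $x_{\varepsilon'}[y]$ with $\varepsilon'\le\varepsilon$, or a solution of the limit problem. Then $\ell=x_\varepsilon-x'$ is Lipschitz and $R_\alpha\ell=h'-h$. As at the end of Lemma 3, $\ell$ satisfies (5) with $\eta=\varepsilon$.

For $\alpha<1$, the Proposition and Lemma 1 give $|\ell|\le C\varepsilon$.

Let $\alpha=1$, write $R=R_1$, and let $\{i,j\}=\{1,2\}$. Then $(R\ell)_i=\ell_i\pm\ell_j$. At almost every time with $\frac d{dt}|\ell_i|>0$, (5) gives
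$$|\ell_i|-|\ell_j|\le\operatorname{sgn}(\ell_i)(R\ell)_i\le\varepsilon. \tag{15}$$
If also $|(R\ell)_i|>3\varepsilon$, the middle term must be less than $-3\varepsilon$.

Divide $[0,1]$ into $\lceil\varepsilon^{-1/2}\rceil$ equal intervals. On each, one of two cases occurs.

- Both components of $R\ell$ visit $[-3\varepsilon,3\varepsilon]$. Then $|\ell|\le C\sqrt\varepsilon$ on the whole interval, since $\ell$ is Lipschitz and $R$ is invertible.
- For some $j$, $|(R\ell)_j|>3\varepsilon$ throughout. By (15), $|\ell_i|$ can increase only where $|\ell_i|\le|\ell_j|+\varepsilon$, and $|\ell_j|$ only where $|\ell_j|<|\ell_i|-3\varepsilon$. So $\max(|\ell_i|,|\ell_j|+2\varepsilon)$ is nonincreasing, and $|\ell|_\infty$ grows by at most $2\varepsilon$.

Hence $|\ell|\le C\sqrt\varepsilon$ on $[0,1]$, where $C$ depends only on the Lipschitz constant of $\ell$.

For all $\alpha\le1$, taking $x'=x_{\varepsilon'}$ shows that $x_\varepsilon$ converges at the claimed rate, uniformly in $y$. The limit solves (2), as in Section 5. Taking $x'$ to be any solution of (2) shows that this solution is unique. In particular, $y\mapsto\bar x[y]$ is rate independent.

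### Lower bounds for $\alpha\le1$

The scaling $y=\varepsilon u(t/\varepsilon)$, $x=\varepsilon L(t/\varepsilon)$ turns (3) exactly into (14). So if $\ell$ is realizable within time $1/\varepsilon$, one of the two runs has error at least $\varepsilon|\ell|/2$. A single move gives the lower bound $c\varepsilon$.

For $\alpha=1$, alternate the moves $\ell_1\leftarrow\ell_2\pm c_R$ and $\ell_2\leftarrow-\ell_1\pm c_R$. Choose the signs so that the coordinate changed in move $j$ has modulus $jc_R$. By (∗), move $j$ lasts $O(j)$, so $J$ moves last $O(J^2)$. Taking $J=\lfloor c\varepsilon^{-1/2}\rfloor$ gives an error of order at least $\sqrt\varepsilon$.

### Non-convergence for $\alpha>1$

We use an input made of geometrically growing cycles, as in Mandelbaum's non-uniqueness example [11]. We choose their durations so that $\varepsilon$ determines how many cycles the system responds to.

Put $q=\alpha^2$, $x=(\alpha X_1,X_2)$ and $y=(\alpha u_1,u_2)$. System (3) becomes
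$$\varepsilon\dot X_1=(u_1+X_2-X_1)^+,\qquad \varepsilon\dot X_2=(u_2-qX_1-X_2)^+. \tag{16}$$
Choose an integer $J$ with $\gamma:=q^J/(q+1)\ge1$, and let $Q=[0,2\gamma]\times[0,\gamma]$.

**One cycle.** Let $w:[0,1]\to\mathbb R^2$ be smooth and constant near the endpoints, with three successive phases:

1. $w$ moves along the segment from $-(\gamma/q)(1,1)$ to $-\gamma(1,1)$.
2. $w_1=-\gamma$, while $w_2$ rises to $\gamma$ and returns to $-\gamma$.
3. $w_2=-\gamma$, while $w_1$ rises to $\gamma-1$ and returns to $-\gamma$.

For $Z\in Q$, solve (16) with input $w$, parameter $\eta$ in place of $\varepsilon$, and $X(0)=Z/q$. Put $\Phi_\eta(Z)=X(1)$.

We use the following scalar fact. Suppose $\eta\dot\xi=(b-\xi)^+$, where $b$ is $\Lambda$-Lipschitz and initially $b\le\xi=\xi_0$. Then $\xi$ is nondecreasing, $b-\xi\le\Lambda\eta$, and $\xi\le\max(\xi_0,\max b)$. So the final value of $\xi$ is within $\Lambda\eta$ of this maximum.

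Nothing moves in phase 1. In phase 2 only $X_2$ moves, because $X_2\le\gamma$. In phase 3 only $X_1$ moves. Hence $\Phi_\eta(Q)\subset Q$ and $|\Phi_\eta-\Phi|_\infty\le C\eta$ on $Q$, where $\Phi(Z)=Z'$ is given by
$$Z_2'=\max(Z_2/q,\ \gamma-Z_1),\qquad Z_1'=\max(Z_1/q,\ \gamma-1+Z_2').$$
The map $\Phi$ is 1-Lipschitz in the maximum norm.

For $\theta\ge0$, $\Phi$ sends $(\gamma-1+\theta,\theta)$ to $(\gamma-1+\theta',\theta')$, where $\theta'=\max(\theta/q,1-\theta)$. The point $\Phi(0)$ has this form with $\theta=\gamma$. Under iteration, $\theta$ is divided by $q$ until it equals $1/(q+1)$. It then alternates between $1/(q+1)$ and $q/(q+1)$. Thus the orbit $\Phi^\nu(0)$ is eventually periodic with exact period two.

**The input.** For $j\ge1$ put $\tau_j=j^{-4\lceil\sqrt j\rceil}$, and for $j\ge0$ put $t_j=\sum_{i>j}\tau_i$. Define $u(0)=0$ and
$$u(t)=q^{-j}\,w\big((t-t_j)/\tau_j\big)\qquad(t_j\le t\le t_{j-1}).$$
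Extend $u$ by a constant after $t_0$. The pieces join smoothly. For every $r$ we have $q^{-j}\tau_j^{-r}\to0$, since $\sqrt j\log j=o(j)$. So $u$ and all its derivatives tend to zero as $t\downarrow0$, and $u\in C^\infty$.

**Two limit points.** Let $\nu=k^2$ and $\varepsilon=\nu^{-4k-2}$. Then
$$\frac{t_\nu}{\varepsilon}\le\frac1\varepsilon\sum_{j>\nu}j^{-4k-4}\le\frac1\nu,\qquad \sum_{j\le\nu}\frac{\varepsilon}{\tau_j}\le\varepsilon\,\nu^{4k+1}=\frac1\nu .$$
Put $Z^{(j)}=q^{j+1}X(t_j)$.

On $[0,t_\nu]$ we have $\varepsilon|\dot X|\le C(q^{-\nu}+|X|)$. Gronwall's inequality gives $|Z^{(\nu)}|\le C/\nu$. Since $X\ge0$, it follows that $Z^{(\nu)}\in Q$ for large $k$.

By homogeneity, $Z^{(j-1)}=\Phi_{\varepsilon/\tau_j}(Z^{(j)})$ for $1\le j\le\nu$. Since $\Phi$ is 1-Lipschitz,
$$qX(t_0)=Z^{(0)}=\Phi^{\nu}(0)+O(1/\nu).$$
The parity of $\nu=k^2$ alternates with $k$. So $X(t_0)$ has two distinct limit points as $\varepsilon\to0$. After $t_0$ the state is at rest.

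Finally, rescale time so that $t_0=\frac12$, which multiplies $\varepsilon$ by a constant. Then multiply $y$ by a small positive constant so that it is 1-Lipschitz, which multiplies $x_\varepsilon$ by the same constant. ∎

## References

1. C. Kuehn, C. Münch, *Generalized play hysteresis operators in limits of fast-slow systems*, arXiv:1701.00229.
2. C. Kuehn, C. Münch, *Duck traps: two-dimensional critical manifolds in planar systems*, arXiv:1808.10334.
3. K. Fellner, C. Münch, *On hysteresis-reaction-diffusion systems: singular fast-reaction limit derivation and nonlinear hysteresis feedback*, arXiv:1807.01357.
4. J.-J. Moreau, *Rafle par un convexe variable I*, Séminaire d'Analyse Convexe, Montpellier, 1971.
5. J. M. Harrison, M. I. Reiman, *Reflected Brownian motion on an orthant*, Ann. Probab. 9 (1981).
6. P. Dupuis, H. Ishii, *On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications*, Stochastics Stochastics Rep. 35 (1991).
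7. P. Krejčí, A. Vladimirov, *Lipschitz continuity of polyhedral Skorokhod maps*, Z. Anal. Anwendungen 20 (2001).
8. L. Słomiński, *Weak and strong approximations of reflected diffusions via penalization methods*, arXiv:1206.7063.
9. A. Hauswirth, F. Dörfler, A. Teel, *Anti-windup approximations of oblique projected dynamics for feedback-based optimization*, arXiv:2003.00478.
10. A. Sarantsev, *Penalty method for obliquely reflected diffusions*, arXiv:1509.01777.
11. R. F. Bass, *Two results from Mandelbaum's paper: "The dynamic complementarity problem"*, arXiv:2407.00833.
12. R. F. Bass, K. Burdzy, *Uniqueness for the Skorokhod problem in an orthant: critical cases*, arXiv:2407.05140.
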